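\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcounter{mycount}
\newenvironment{romlist}{\begin{list}{\rm(\roman{mycount})}{\usecounter{mycount}\labelwidth=1cm\itemsep 0pt}}{\end{list}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\def\EE{{\mathbb E}}\def\GG{{\mathbb G}}\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}\def\TT{{\mathbb T}}\def\ZZ{{\mathbb Z}}
\def\sB{\mathcal B}\def\sC{\mathcal C}
\def\b{\beta}\def\om{\omega}\def\s{\sigma}\def\De{\Delta}\def\pd{\partial}\def\sm{\setminus}\def\oo{\infty}
\def\lest{\le_{\mathrm{st}}}
\def\Var{\mathrm{Var}}
\def\tsw{\tau^{\mathrm{SW}}}

\title{Subexponential relaxation in the\\ random-bond Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

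\begin{document}
\maketitle

\begin{abstract}
Consider the Swendsen--Wang dynamics for the $q$-state Potts model on the two dimensional torus of side $L$. When $q>4$ the phase transition is of first order. Gheissari and Lubetzky showed that the relaxation time at the transition point then grows exponentially with $L$.

In the random-bond Potts model the coupling strengths are independent and identically distributed; the dilute model is a special case. We prove that any amount of randomness removes the exponential slowdown. For every non-constant distribution the relaxation time is almost surely $\exp(o(L))$, simultaneously at all temperatures. For strictly positive couplings and a fixed temperature it is eventually at most $\exp(L/(\log L)^{1/6})$. Both bounds also hold for the heat-bath dynamics of the random-cluster model with any real $q>1$.
\end{abstract}

\tableofcontents

\section{Introduction}
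\subsection{Slow mixing in the Potts model}\label{sec:pure}

Consider the ferromagnetic $q$-state Potts model on the torus $\TT_L=(\ZZ/L\ZZ)^2$, with unit couplings and inverse-temperature $\b$. The Swendsen--Wang dynamics \cite{SW} recolors whole clusters at once, so it passes easily from one ordered phase to another. It has no such shortcut between an ordered phase and the disordered phase. Gore and Jerrum showed on the complete graph that a first order transition can make it slow \cite{GJ}. On the lattice, Borgs, Chayes and Tetali proved an exponential slowdown for large $q$ \cite{BCT}.

In two dimensions the transition takes place at $\b_\mathrm{c}=\log(1+\sqrt q)$ \cite{BDC}. It is continuous for $q\le4$ \cite{DST} and of first order for $q>4$ \cite{DGHMT}. Let $\tsw_L(\b)$ denote the relaxation time, that is the inverse of the spectral gap. Its behavior follows the phase diagram:
\begin{romlist}
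\item If $\b\ne\b_\mathrm{c}$ then the dynamics relaxes in polynomial time \cite{Ullrich,BS}.
\item If $q\le 4$ then $\tsw_L(\b_\mathrm{c})\le L^{O(\log L)}$ \cite{GL1,GL2}.
\item If $q>4$ then $\tsw_L(\b_\mathrm{c})\ge c\exp(cL)$ for some $c>0$ \cite{GL1,DGHMT}.
\end{romlist}

Imry and Wortis argued that quenched impurities can round off a first order transition \cite{IW}. Aizenman and Wehr proved that in two dimensions they always do \cite{AW}. For the Potts model the effect was studied numerically in \cite{CFL} and rigorously in \cite{CS}. Quantitative versions were obtained by Dario, Harel and Peled \cite{DHP} and, using a construction of Ding and Wirth \cite{DW}, by Su and Sun \cite{SS}.

These theorems concern the model at equilibrium. The question addressed here is whether the slowdown (iii) disappears together with the latent heat. The usual criteria for fast mixing do not apply, because the influence of the boundary is only known to decay like a power of the logarithm of the distance. To our knowledge, for $q>4$ no upper bound better than the general $\exp(O(L))$ was available at the transition point of the disordered model.

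\subsection{The random-bond Potts model}

Under a measure $\QQ$, let the edges carry independent, identically distributed coupling strengths $J_e\in[0,\oo)$. No moment condition is imposed. Set
\[
p_e=p_e(\b)=1-\exp(-\b J_e),\qquad p_e(\oo)=1_{\{J_e>0\}}.
\]
For real $q>1$, the random-cluster measure on the edge set $E$ of $\TT_L$ is
\begin{equation}\label{eq:rc}
\phi_p(\om)\ \propto\ q^{k(\om)}\prod_{e\in E}p_e^{\om_e}(1-p_e)^{1-\om_e},\qquad \om\in\{0,1\}^E,
\end{equation}
where $k(\om)$ is the number of open clusters. The heat-bath dynamics resamples each edge at rate one, conditionally on the other edges. Let $\tau_L(\b)$ denote its relaxation time. For integer $q$, let $\tsw_L(\b)$ denote that of the Swendsen--Wang dynamics with the same couplings; see Section~\ref{sec:dynamics}.

\begin{theorem}\label{theorem:main}
Let $q>1$ and suppose that $J_e$ is not almost surely constant.
\begin{romlist}
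\item $\QQ$-almost surely,
\[
\lim_{L\to\oo}\ \sup_{\b\ge0}\ \frac1L\log\tau_L(\b)=0 .
\]
\item Suppose also that $J_e>0$ almost surely, and fix $\b>0$. Then $\QQ$-almost surely, for all large $L$,
\[
\tau_L(\b)\le\exp\big(L/(\log L)^{1/6}\big).
\]
\end{romlist}
When $q$ is an integer, both statements hold for $\tsw_L$ as well.
\end{theorem}

Part (i) covers the deletion of an arbitrarily small fraction of the edges. It allows $\b$ to depend on $L$ and on the couplings. This matters because the temperature at which a finite sample changes phase is itself random.

Together with the results for the pure model, our bounds identify every case of exponential slowdown.

\begin{corollary}\label{cor:classification}
Let $q\ge2$ be an integer, let $\b>0$, and let $J_e$ have any distribution. If $q>4$ and $\b J_e=\log(1+\sqrt q)$ almost surely, then $\liminf L^{-1}\log\tsw_L(\b)>0$. In every other case $L^{-1}\log\tsw_L(\b)\to0$ almost surely.
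\end{corollary}

Both statements come from an inequality between the relaxation time and the influence of the boundary on a single edge. Let $E_R$ denote the edge set of the square $[-R,R]^2\cap\ZZ^2$ and let $e_0=\{(0,0),(1,0)\}$. With $\phi^1$ and $\phi^0$ the wired and free measures (see Section~\ref{sec:def}), put
\[
\De_R(\b)=\QQ\big[\phi^1_{E_R,p}(\om_{e_0}=1)-\phi^0_{E_R,p}(\om_{e_0}=1)\big].
\]

\begin{theorem}\label{theorem:general}
For $q>1$ there are constants $C,c>0$, depending only on $q$, such that the following holds for every distribution of $J_e$. Let $\sB\subset[0,\oo]$ be a closed interval, possibly a single point. Let
\[
R=\lfloor L^{1/20}\rfloor,\qquad \eta=\min\Big\{1,\ \frac1R+\sup_{\b\in\sB}\De_R(\b)\Big\}.
\]
Then with $\QQ$-probability at least $1-C\exp(-c\sqrt L)$,
\[
\sup_{\b\in\sB}\log\tau_L(\b)\le CL\,\eta^{1/4}\sqrt{\log(3/\eta)}.
\]
\end{theorem}

The relaxation time at the transition is expected to be polynomial in $L$. We do not prove this, and our bounds are far from it. A power law for $\De_R$ would give $\tau_L\le\exp(L^{1-c})$ by Theorem~\ref{theorem:general}. We also make no claim about single-spin dynamics, or about three and higher dimensions.

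\subsection{Heuristic}

In the pure model, a change of phase on the torus has to go through configurations with an interface of length of order $L$. Such an interface is exponentially unlikely. With random couplings, the excess of strong bonds in a region of diameter $L$ also has order $L$. The environment can therefore compete with the interface, and on large scales it selects the phase.

Couple the wired and free states monotonically, and suppose that they differ on a fraction $\eta$ of the edges. Since $\eta L$ may be very large, a straight line across the torus still meets many disagreements. Moreover a single disagreement can join two long clusters, and so be felt far away.

Planarity gives a way around this. Take a square of side $N$. Suppose that $a$ edges have to be opened to cross it from left to right in the free state. Then there are $a$ disjoint closed cuts in the free state. They share about $\eta N^2$ disagreements, so one of them is closed in the wired state apart from about $\eta N^2/a$ edges. Either $a$ or $\eta N^2/a$ is at most $\sqrt\eta N$. Thus one of the two kinds of barrier, open or closed, is cheap even under the least favorable boundary conditions.

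We use such barriers to divide the torus into rooms of side $w$. One room relaxes in time $\exp(O(w))$. Ignoring logarithms, building all the barriers costs $\exp(O(\sqrt\eta L^2/w))$. The two costs balance when $w=\eta^{1/4}L$.

\subsection{Outline of the paper}

Section~\ref{sec:prop} collects standard facts about the random-cluster model and its dynamics. In Section~\ref{sec:AW} we show that $\De_R$ tends to zero uniformly in $\b$, and we quote the rate of \cite{SS}. That rate is needed only for part (ii) of Theorem~\ref{theorem:main}.

In Section~\ref{sec:paths} we construct the barriers. In Section~\ref{sec:block} we use them to bound the spectral gap of a block dynamics, and we deduce the theorems.

\subsection{Notation}

Outside Section~\ref{sec:AW}, the letters $C$ and $c$ stand for positive constants that depend at most on $q$. Their values may change from line to line, whereas $C_0,C_1,C_2$ are fixed. A configuration $\om$ is identified with its set of open edges. We write $\lest$ for stochastic domination.

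\section{Properties of the random-bond model}\label{sec:prop}

\subsection{Definition of $\phi^\xi_{F,p}$}\label{sec:def}

Let $F$ be a finite set of edges of the square lattice or of the torus. Let $\pd F$ denote the set of vertices incident both to an edge in $F$ and to an edge not in $F$. For $\om\in\{0,1\}^F$, let $k^0(\om)$ count the open clusters on the vertices of $F$. Let $k^1(\om)$ count them after the vertices of $\pd F$ have been identified.

For $p\in[0,1]^F$ and $\xi\in\{0,1\}$, define $\phi^\xi_{F,p}$ as in \eqref{eq:rc}, with $F$ and $k^\xi$ in place of $E$ and $k$. These measures depend continuously on $p$. When some $p_e$ equals $0$ or $1$, we only consider configurations in the support.

\subsection{Stochastic orderings and duality}

The facts in this section can be found in \cite{Grimmett}. The measures above are stochastically increasing in $p$. Under any of them, the conditional law of a subset $F$ of the edges, given all the others, is a random-cluster measure in which some vertices of $\pd F$ are identified. This law increases with the configuration off $F$, and it lies between $\phi^0_{F,p}$ and $\phi^1_{F,p}$. In particular $\De_R$ is non-increasing in $R$.

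Let $F_1,\dots,F_j$ be disjoint subsets of $F$. Sampling them one after another gives
\begin{equation}\label{eq:domination}
\phi^1_{F,p}\lest\phi^1_{F_1,p}\otimes\dots\otimes\phi^1_{F_j,p}\otimes(\text{all other edges open}).
\end{equation}

In the dual configuration $\om^*$, the edge $e^*$ crossing $e$ is open if and only if $e$ is closed. Put
\[
p^*_{e^*}=\frac{q(1-p_e)}{p_e+q(1-p_e)}.
\]
If $F$ is the edge set of a square and $\om\sim\phi^0_{F,p}$, then $\om^*\sim\phi^1_{F^*,p^*}$. On the torus, Euler's formula gives
\begin{equation}\label{eq:euler}
k(\om)-k(\om^*)+|\om|-L^2\in\{-1,0,1\}.
\end{equation}

\subsection{The two dynamics}\label{sec:dynamics}

Let $\mu$ be a probability measure on $\{0,1\}^F$. For $B\subset F$, write $\Var_B f$ for the variance of $f$ conditional on the edges off $B$. Let $\tau(\mu)$ be the least $\tau\ge1$ such that
\[
\Var_\mu f\le\tau\sum_{e\in F}\mu(\Var_e f)\qquad\text{for all }f.
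\]
Thus $\tau_L(\b)=\tau(\phi_{p(\b)})$.

For integer $q$, let $\varphi$ denote the Edwards--Sokal coupling of $\om\sim\phi_p$ with a Potts configuration $\s$ \cite{ES}. Given $\om$, the clusters receive independent uniform colors. Given $\s$, the edges are independent and $e=\{x,y\}$ is open with probability $p_e1_{\{\s_x=\s_y\}}$.

One Swendsen--Wang step samples $\s$ given $\om$, and then $\om$ given $\s$. The Dirichlet form of a function $f(\om)$ is therefore $\varphi(\Var(f\mid\s))$. The chain on spin configurations has the same spectral gap. Comparisons of the following type are due to Ullrich \cite{Ullrich}.

\begin{lemma}\label{lem:SW}
For all couplings and all $\b$, $\tsw_L(\b)\le2qL^2\,\tau_L(\b)$.
\end{lemma}
\begin{proof}
Fix $e=\{x,y\}$ and condition on the other edges. Let $d$ be the change in $f$ when $e$ is opened. Conditioning also on $\s$, the variance of $f$ is $1_{\{\s_x=\s_y\}}p_e(1-p_e)d^2$.

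If $x$ and $y$ are connected off $e$, this equals $\Var_ef$. Otherwise let $z=p_e+q(1-p_e)\ge1$. Then $\s_x=\s_y$ with probability $1/z$, while $\Var_ef=qp_e(1-p_e)d^2/z^2$. Combining the two cases,
\[
\phi_p(\Var_ef)\le q\,\varphi\big(\Var(f\mid\s,\ \om\text{ off }e)\big)\le q\,\varphi(\Var(f\mid\s)).
\]
Sum over the $2L^2$ edges.
\end{proof}

\subsection{Comparison of relaxation times}

We use two classical facts. First, $\tau(\mu\otimes\mu')=\max\{\tau(\mu),\tau(\mu')\}$. Second \cite{HS},
\begin{equation}\label{eq:HS}
a\mu\le\mu'\le b\mu\quad\Longrightarrow\quad\tau(\mu')\le(b/a)\,\tau(\mu).
\end{equation}
This holds because $\Var_\mu f$ and $\mu(\Var_ef)$ are the infima of $\mu((f-g)^2)$ over constants $g$ and over functions $g$ not depending on $\om_e$, respectively.

For a set of edges $S$, let $p^S$ agree with $p$ off $S$ and vanish on $S$.

\begin{lemma}\label{lem:comparison}
For every choice of the parameters $p$:
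\begin{romlist}
\item $\tau(\phi_p)\le q^{|S|}\tau(\phi_{p^S})$, and similarly for $\phi^0_{F,p}$.
\item If $F$ lies in a square with $\ell$ vertices per side, then $\tau(\phi^0_{F,p})\le q^{8\ell}$.
\item $\tau(\phi_p)\le q^{10L}$ and $\tau(\phi_p)\le q^2\tau(\phi_{p^*})$.
\end{romlist}
\end{lemma}
\begin{proof}
We have $0\le k(\om\sm S)-k(\om)\le|S|$. So \eqref{eq:HS} compares $\phi_p$ with the product of $\phi_{p^S}$, restricted to $E\sm S$, and independent Bernoulli$(p_e)$ variables on $S$. This gives (i).

A square with $2^j$ vertices per side splits into four when $2^{j+1}$ edges are removed. By (i) and induction, its relaxation time is at most $q^{2^{j+2}}$. For (ii), choose $\ell\le2^j\le2\ell$ and set $p=0$ off $F$.

Removing $2L$ edges turns the torus into a square, which gives the first bound in (iii). The second follows from \eqref{eq:euler} and \eqref{eq:HS}.
\end{proof}

\section{Influence of the boundary conditions}\label{sec:AW}

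In this section $J_e$ is not almost surely constant.

\subsection{The Aizenman--Wehr theorem}

The next result is a version of the theorem of \cite{AW}. We need it for real $q$, for distributions with an atom at zero, and uniformly in $\b$, so we include a proof. It tilts the environment, in the spirit of \cite{AP,DHP}.

\begin{proposition}\label{prop:AW}
As $R\to\oo$, $\sup_{\b\in[0,\oo]}\De_R(\b)\to0$.
\end{proposition}
\begin{proof}
The functions $\De_R$ are continuous on $[0,\oo]$, vanish at both endpoints, and decrease with $R$. By Dini's theorem it is enough to treat a fixed $\b\in(0,\oo)$.

Let $\nu$ be the law of $v_e=p_e/(1-p_e)\in[0,\oo)$; it is not a point mass. Put
\[
Z^\xi_F=\sum_{\om\in\{0,1\}^F} q^{k^\xi(\om)}\prod_{e\in F}v_e^{\om_e}.
\]
As a function of one variable $v_e$, this is proportional to $1+r^\xi_{F,e}v_e$. Here $r^\xi_{F,e}\in[1/q,1]$ depends only on the other variables, and $r^\xi_{F,e}v_e$ gives the odds that $e$ is open.

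By the stochastic orderings, $r^0_{F,e}$ increases and $r^1_{F,e}$ decreases as $F$ grows to the whole lattice. The limits satisfy $r^0_e\le r^1_e$, and $\delta=\QQ[r^1_e-r^0_e]$ does not depend on $e$. Since
\[
\De_R(\b)\le q\,\QQ\big[r^1_{E_R,e_0}-r^0_{E_R,e_0}\big],
\]
it remains to show that $\delta=0$.

Let $F=E_R$ and $G=\log(Z^1_F/Z^0_F)$. As $|\pd F|=8R$,
\begin{equation}\label{eq:G}
-8R\log q\le G\le0 .
\end{equation}
Choose $0\le a<b<\oo$ such that $[0,a]$ and $[b,\oo)$ both have positive $\nu$-measure. Define a bounded function with mean zero,
\[
g=\frac{1_{[b,\oo)}}{\nu([b,\oo))}-\frac{1_{[0,a]}}{\nu([0,a])}.
\]
We have
\[
\frac{\pd G}{\pd v_e}=\frac{r^1_{F,e}-r^0_{F,e}}{(1+r^1_{F,e}v_e)(1+r^0_{F,e}v_e)}\ge\frac{r^1_e-r^0_e}{(1+v_e)^2}\ge0 .
\]
With $\gamma=(b-a)/(1+b)^2$, it follows that
\begin{equation}\label{eq:gain}
\int G\,g(v_e)\,\nu(\mathrm{d}v_e)\ \ge\ G|_{v_e=b}-G|_{v_e=a}\ \ge\ \gamma\,(r^1_e-r^0_e).
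\end{equation}

Fix $A>0$. For $R$ large and $0\le s\le A/R$, let $\QQ_s$ have density $\prod_{e\in F}(1+sg(v_e))$ with respect to $\QQ$. By \eqref{eq:gain},
\[
\frac{\mathrm{d}}{\mathrm{d}s}\QQ_s[G]\ge\gamma\,|F|\,\QQ_s[Y_R],\qquad Y_R=\frac1{|F|}\sum_{e\in F}(r^1_e-r^0_e).
\]
By the ergodic theorem, $Y_R\to\delta$ in $L^2(\QQ)$. The density of $\QQ_s$ has second moment $(1+s^2\nu(g^2))^{|F|}$, which is bounded uniformly in $R$ and $s$. By the Cauchy--Schwarz inequality, $\QQ_s[Y_R]\to\delta$ uniformly in $s$.

Integrate over $s$, and use \eqref{eq:G} and $|F|\ge8R^2$. Letting $R\to\oo$ gives $\gamma A\delta\le\log q$. As $A$ is arbitrary, $\delta=0$.
\end{proof}

\subsection{A rate of decay}

We quote the case $\varepsilon=v_*=1$ of \cite[Theorem 3.1]{SS}.

\begin{proposition}[Su and Sun]\label{prop:SS}
Let $q>1$, and suppose that the variables $\log(p_e/(1-p_e))$ are independent with a common non-constant law on the real line. There is a constant $C$, depending on $q$ and on that law, such that for all $a\in(0,1)$ the radius $\xi_a=\inf\{R\ge1:\De_R\le a\}$ satisfies
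\[
\log(2+\xi_a)\le Ca^{-4/3}\big(\log(2/a)\big)^{2/3}.
\]
\end{proposition}

The hypothesis holds when $J_e>0$ almost surely and $0<\b<\oo$. Taking $a=(\log R)^{-7/10}$ shows that in this case
\begin{equation}\label{eq:rate}
\De_R(\b)\le(\log R)^{-7/10}\qquad\text{for all large }R.
\end{equation}

\section{Paths with few defects}\label{sec:paths}

\subsection{The scales}\label{sec:scales}

From now on the distribution of $J_e$ is arbitrary, and $\sB$, $R$ and $\eta$ are as in Theorem~\ref{theorem:general}. Define
\[
n=R^2,\qquad N=R^8,\qquad w=\big\lceil L\,\eta^{1/4}\sqrt{\log(3/\eta)}\,\big\rceil .
\]
By Lemma~\ref{lem:comparison}(iii), the theorem only needs proof when $L$ is large and $\eta$ is smaller than an absolute constant. Since $\eta\ge1/R\ge L^{-1/20}$ and $N\le L^{2/5}$, we may then assume that
\begin{equation}\label{eq:scales}
4N\le w\le L/6,\qquad N^2\le\sqrt\eta\,w,\qquad \eta w/N\ge\sqrt L .
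\end{equation}

\subsection{A length--width inequality}\label{sec:LW}

Fix $\b\in\sB$. Let $\GG^-$ be the grid graph on the square $\{1,\dots,N\}^2$. Let $\GG^+$ be the grid graph on the centers of its faces, $\{\frac32,\dots,N-\frac12\}^2$.

Divide the square into {\em cells} of $n\times n$ vertices. Given the couplings, we define two configurations $\om^-\le\om^+$ on $\GG^-$. Inside each cell, sample $\om^-$ from the free measure of the cell and $\om^+$ from its wired measure. Couple the two monotonically, and independently for different cells. Edges joining two cells are closed in $\om^-$ and open in $\om^+$.

Let $\PP$ and $\EE$ refer to the joint law of the couplings and the configurations. Under $\PP$ the cells are independent, and the law of each of $\om^\pm$ has the symmetries of the square.

A {\em defect} of $\GG^-$ is an edge that is closed in $\om^-$. A {\em defect} of $\GG^+$ is an edge that crosses an $\om^+$-open edge. Give weight $1+\eta$ to each defect and weight $\eta$ to every other edge. A path of weight $t$ then has at most $t$ defects and at most $t/\eta$ edges. The second bound will limit the number of places where the defects can be.

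Let $X^-$ be the least weight of a left--right crossing of $\GG^-$. Let $X^+$ be the least weight of a bottom--top crossing of $\GG^+$.

\begin{lemma}\label{lem:LW}
$\EE[X^-X^+]\le C\eta N^2$.
\end{lemma}
\begin{proof}
For an edge $e$ of $\GG^-$ let $a_e=\eta+1_{\{\om^-_e=0\}}$ and $b_e=\eta+1_{\{\om^+_e=1\}}$. We first check that
\begin{equation}\label{eq:duffin}
X^-X^+\le\sum_ea_eb_e ,
\end{equation}
which is the classical length--width inequality for networks \cite{Duffin}.

Let $u(x)$ be the least weight of a path in $\GG^-$ from the left side to $x$. For $0\le s<X^-$, the edges $\{x,y\}$ with $u(x)\le s<u(y)$ separate the left side from the right side. By planar duality, some bottom--top crossing of $\GG^+$ crosses only such edges. Their values $b_e$ therefore add up to at least $X^+$. Integrating over $s$, and using $|u(x)-u(y)|\le a_{\{x,y\}}$, gives \eqref{eq:duffin}.

Next, $a_eb_e\le3\eta+1_{\{\om^-_e\ne\om^+_e\}}$. Suppose that $e$ lies in a cell, at distance more than $R$ from the boundary of that cell. Then $\PP(\om^-_e\ne\om^+_e)\le\De_R(\b)\le\eta$ by the stochastic orderings. The remaining edges make up a fraction at most $CR/n\le C\eta$ of all edges.
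\end{proof}

\subsection{Prescribing the endpoints}

Crossings with random endpoints cannot be joined together. Let $T^\pm(x,y)$ denote the least weight of a path from $x$ to $y$ in $\GG^\pm$. Note that $T^\pm\le4N$.

\begin{proposition}\label{prop:endpoints}
For at least one of the two signs, there are deterministic vertices $x$ in the bottom row and $y$ in the top row of $\GG^\pm$ such that
\[
\EE[T^\pm(x,y)]\le C_0\sqrt\eta\,N .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:LW} and Markov's inequality, $\min\{X^-,X^+\}\le C\sqrt\eta N$ with probability at least $1/2$. Fix a sign such that $X^\pm\le C\sqrt\eta N$ with probability at least $1/4$. By rotation invariance we may take the crossing to be from bottom to top.

In each of the bottom and top rows, mark at most $C/\sqrt\eta$ vertices so that every vertex of the row is within distance $\sqrt\eta N$ of a mark. Extending a crossing to marked vertices adds at most $4\sqrt\eta N$ to its weight. Hence for some marked pair, $T=T^\pm(x,y)$ satisfies
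\begin{equation}\label{eq:pigeon}
\PP(T\le C\sqrt\eta N)\ge c\eta .
\end{equation}

We bound the variance of $T$ as in first-passage percolation \cite{Kesten}. Choose an optimal path; it has at most $4N/\eta$ edges. Let $T_j$ be the value of $T$ after cell $j$ has been resampled.

If no weight on the path depends on cell $j$, then $T_j\le T$. Otherwise take the part of the path from the first to the last edge whose weight depends on cell $j$. It can be replaced by a path with at most $2n+2$ edges, so $T_j\le T+8n$. The Efron--Stein inequality gives
\[
\Var\,T\le\sum_j\EE\big[(T_j-T)_+^2\big]\le(8n)^2\cdot4N/\eta .
\]
By \eqref{eq:pigeon} and Chebyshev's inequality, $\EE[T]\le C\sqrt\eta N+Cn\sqrt N/\eta$. Finally $n\sqrt N/\eta\le R^7\le\sqrt\eta N$.
\end{proof}

\subsection{Rooms and doors}

Partition $\ZZ/L\ZZ$ into consecutive intervals $I_1,W_1,\dots,I_r,W_r$ with
\[
|W_i|=N+2,\qquad w\le|I_i|\le2w,\qquad r\ge3 .
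\]
This is possible by \eqref{eq:scales}. The vertices of the torus fall into three kinds of rectangle:
\begin{romlist}
\item the {\em rooms} $I_i\times I_j$,
\item the {\em doors} $W_i\times I_j$ and $I_i\times W_j$,
\item the {\em pillars} $W_i\times W_j$.
\end{romlist}
There are $M=r^2\le(L/w)^2$ rooms, $2M$ doors and $M$ pillars. Each door lies between two rooms.

The edges of a room are those with both endpoints in it. The pillar edges are those with an endpoint in a pillar. Every other edge has an endpoint in exactly one door $D$, and we write $E(D)$ for the set of edges so assigned to $D$. Say that $D$ is {\em shut} if no open path in $E(D)$ joins its two rooms. We make the same definitions on the dual torus.

With constants $C_1,C_2$ to be chosen below, let
\begin{equation}\label{eq:Kh}
K=\lceil C_1\sqrt\eta\,w\rceil,\qquad h=C_2K\log(3/\eta).
\end{equation}

\begin{definition}
A door $D$ is {\em cheap} for $p$ if there is a set $S_D\subset E(D)$ with $|S_D|\le K$ such that
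\[
\phi^1_{E(D),p}\big(D\text{ is shut in }\om\sm S_D\big)\ge\exp(-h).
\]
\end{definition}

The set $S_D$ may depend on the couplings, but not on $\om$. Let $\sC(\b)$ be the event that all the doors of the torus are cheap for $p(\b)$. Let $\sC^*(\b)$ be the event that all the doors of the dual torus are cheap for $p(\b)^*$.

\begin{proposition}\label{prop:cheap}
For each $\b\in\sB$, at least one of $\sC(\b)$ and $\sC^*(\b)$ has $\QQ$-probability at least $1-C\exp(-c\sqrt L)$.
\end{proposition}
\begin{proof}
Suppose first that Proposition~\ref{prop:endpoints} holds with the plus sign. By symmetry it is enough to consider a door $D=W\times I$.

Stack $m=\lfloor|I|/N\rfloor-1$ copies of the square $\{1,\dots,N\}^2$ inside $D$, each directly above the previous one. Note that $w/(2N)\le m\le2w/N$. Define $\om^+$ in each copy as in Section~\ref{sec:LW}, independently, and declare the other edges of $E(D)$ open. By \eqref{eq:domination}, given the couplings, $\om^+$ dominates $\phi^1_{E(D),p}$.

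In the odd-numbered squares take an optimal dual path from $x$ to $y$. In the even-numbered squares do the same for the mirror images of $x$ and $y$ in the horizontal midline of the square. Each path then ends directly below the start of the next.

The weights of these paths are independent under $\PP$. They lie in $[0,4N]$ and have mean at most $C_0\sqrt\eta N$. By Hoeffding's inequality, their sum exceeds $(C_0+1)m\sqrt\eta N$ with probability at most $\exp(-m\eta/8)$.

Join the paths by vertical segments, and extend the result vertically to both ends of the door. This adds a deterministic, non-empty set of at most $2m+2N\le6\sqrt\eta w$ dual edges, all of which we count as defects. Let $S$ be the set of edges crossed by the defects of the resulting walk. Then $D$ is shut in $\om^+\sm S$.

Take $C_1=2C_0+8$. Outside an event of probability $\exp(-m\eta/8)$, the walk has at most $K$ defects and at most $K/\eta$ steps.

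We count the sets $S$ that can arise in this way. The walk starts at a deterministic point. List that point, followed by the midpoints of the defects in order. Twice the successive differences, padded with zeros, form $K$ vectors in $\ZZ^2$ with total $\ell^1$-norm at most $2K/\eta$. These vectors determine $S$. So $S$ belongs to a deterministic family $\mathcal S$ of sets of size at most $K$, with
\[
|\mathcal S|\le4^K\binom{2K+\lceil2K/\eta\rceil}{2K}\le(C/\eta)^{2K}.
\]

By Markov's inequality, $\PP(S\in\mathcal S\mid J)\ge1/2$ with $\QQ$-probability at least $1-2\exp(-m\eta/8)$. For such couplings, some $S_D\in\mathcal S$ satisfies
\[
\PP\big(D\text{ is shut in }\om^+\sm S_D\ \big|\ J\big)\ge\frac1{2|\mathcal S|}\ge\exp(-h),
\]
provided that $C_2$ is large. The event is decreasing, so $D$ is cheap. By \eqref{eq:scales}, $m\eta\ge\sqrt L/2$. A union bound over the doors gives the estimate for $\sC(\b)$.

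Now suppose that Proposition~\ref{prop:endpoints} holds with the minus sign, and let $D$ be a door of the dual torus. The duals of the edges in a stack of $m$ squares span $N+1$ columns and $mN+1$ rows, so they fit inside $D$.

The dual of $\om^-$ consists of independent wired measures with parameters $p^*$, one for each cell, with all other edges open. By \eqref{eq:domination} it dominates $\phi^1_{E(D),p^*}$. The defects of $\GG^-$ are exactly the edges that cross its open edges. The argument above, with $\GG^-$ in place of $\GG^+$, gives the estimate for $\sC^*(\b)$.
\end{proof}

\section{Block dynamics}\label{sec:block}

\subsection{Confining the disagreements}

Random-cluster boundary conditions can link distant parts of a block. This is a known obstacle to block dynamics arguments \cite{BS,GL2}. We deal with it using the following standard coupling; see for example \cite{Alexander}. A {\em disagreement} is an edge on which two configurations differ.

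\begin{lemma}\label{lem:coupling}
Let $B\subset E$, and let $\om^0\le\om^1$ be given off $B$. The two conditional laws on $B$ can be coupled so that $\om^0\le\om^1$ everywhere, and every disagreement in $B$ lies in the same $\om^1$-cluster as some disagreement off $B$.
\end{lemma}
\begin{proof}
Reveal the edges of $B$ one at a time, using a common uniform variable for the two configurations. Monotonicity of the conditional laws preserves the order.

At each step, let $U$ be the set of vertices joined to a disagreement off $B$ by edges known to be $\om^1$-open. Choose the next edge among the unrevealed edges with an endpoint in $U$, and stop when there are none.

At that point every known disagreement has both endpoints in $U$, and every edge leaving $U$ is closed in both configurations. The unrevealed edges therefore have the same conditional law in $\om^0$ and $\om^1$. Sample them identically.
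\end{proof}

\subsection{Spectral gap of the dynamics}

\begin{proposition}\label{prop:gap}
If every door is cheap for $p$, then
\[
\log\tau(\phi_p)\le C\big(w+M(N^2+K+h)\big).
\]
\end{proposition}
\begin{proof}
Let $S$ consist of the pillar edges and all the sets $S_D$, and write $\mu=\phi_{p^S}$. By Lemma~\ref{lem:comparison}(i),
\begin{equation}\label{eq:delete}
\log\tau(\phi_p)\le CM(N^2+K)+\log\tau(\mu).
\end{equation}

For a room $Q$, let the block $B_Q$ consist of the edges of $Q$ and of its four doors. Consider the block dynamics for $\mu$ in which each block is resampled at rate one.

Call an update of $B_Q$ {\em good} if it leaves the four doors of $Q$ shut. Given all other edges, the law of $E(D)$ is dominated by $\phi^1_{E(D),p}$, and the edges of $S_D$ are closed. So $D$ is shut with conditional probability at least $\exp(-h)$. Hence an update is good with probability at least $\exp(-4h)$, whatever the current state.

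Start a chain $\om^1$ from the maximal configuration in the support of $\mu$, and a chain $\om^0$ from any other. Give them the same clocks, and couple each update by Lemma~\ref{lem:coupling}. Let $H$ be the event that during $[0,1]$ every block is updated exactly once, and every update is good for $\om^1$. Its probability is at least
\[
\alpha=\exp(-M-4Mh).
\]
We claim that on $H$ the two chains agree at time $1$.

Call a room {\em visited} once its block has been updated. Call a door {\em inner} if both of its rooms are visited, and a {\em frontier} door if exactly one is. Let $V$ consist of
\begin{romlist}
\item the vertices of the visited rooms and of the inner doors, and
\item the vertices of each frontier door $D$ that are joined to its visited room by an $\om^1$-open path in $E(D)$.
\end{romlist}
The pillar edges are always closed. So if all frontier doors are shut in $\om^1$, then no $\om^1$-open edge leaves $V$.

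We show by induction that all frontier doors are shut in $\om^1$, and that no disagreement has an endpoint in $V$. Initially $V$ is empty. Consider the update of $B_Q$, and let $V'$ be the new value of $V$. A frontier door is now either a door of $Q$, or an old frontier door whose edges have not changed. In both cases it is shut. Thus $V'$ is a union of $\om^1$-clusters.

Let $e\notin B_Q$ be a disagreement, so that $e$ is $\om^1$-open, and suppose that it has an endpoint in $V'$. There are three possibilities:
\begin{romlist}
\item $e$ is an edge of a visited room other than $Q$;
\item $e$ is an edge of an inner door that is not a door of $Q$;
\item $e$ is an edge of a frontier door $D$ that is not a door of $Q$, and it is joined within $E(D)$ to the visited room of $D$.
\end{romlist}
In each case $e$ had an endpoint in $V$ before the update, contrary to the induction hypothesis. So the disagreements off $B_Q$ avoid $V'$. By Lemma~\ref{lem:coupling}, so do those in $B_Q$. This completes the induction. At time $1$ the set $V$ contains every vertex outside the pillars, and the claim follows.

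The event $H$ depends only on the clocks and on the chain $\om^1$. Hence, from every initial state, the law at time $1$ is bounded below by one fixed measure of mass at least $\alpha$. The spectral gap $\lambda$ of the block dynamics therefore satisfies $\exp(-\lambda)\le1-\alpha$. In particular $\lambda\ge\alpha$, that is,
\begin{equation}\label{eq:block}
\Var_\mu f\le\alpha^{-1}\sum_Q\mu(\Var_{B_Q}f).
\end{equation}

We pass from blocks to single edges in the usual way \cite{Martinelli}. The conditional law on $B_Q$ has a density with respect to the free measure on $B_Q$. This density varies by a factor of at most $q^{|\pd B_Q|}\le q^{Cw}$. By \eqref{eq:HS} and Lemma~\ref{lem:comparison}(ii), the conditional law has relaxation time at most $\exp(Cw)$.

Each edge belongs to at most two blocks, so \eqref{eq:block} gives $\tau(\mu)\le2\alpha^{-1}\exp(Cw)$. Insert this into \eqref{eq:delete}.
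\end{proof}

\subsection{All temperatures at once}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
As explained in Section~\ref{sec:scales}, we may assume \eqref{eq:scales}. Let $\varepsilon=C\exp(-c\sqrt L)$ be the error in Proposition~\ref{prop:cheap}. By that proposition, $\sB$ is the union of
\[
\sB^+=\{\b\in\sB:\QQ[\sC(\b)]\ge1-\varepsilon\}\quad\text{and}\quad\sB^-=\{\b\in\sB:\QQ[\sC^*(\b)]\ge1-\varepsilon\}.
\]

The probability in the definition of a cheap door is continuous and non-increasing in $p$, and there are finitely many choices of $S_D$. So for fixed couplings, the values of $\b$ for which $\sC(\b)$ holds form a closed initial segment of $[0,\oo]$. Those for which $\sC^*(\b)$ holds form a closed final segment. By Fatou's lemma, $\sB^+$ and $\sB^-$ are closed.

With probability at least $1-2\varepsilon$, both $\sC(\max\sB^+)$ and $\sC^*(\min\sB^-)$ occur. (If one of $\sB^\pm$ is empty, omit the corresponding event.) For such couplings, one of $\sC(\b)$ and $\sC^*(\b)$ holds for every $\b\in\sB$.

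In the first case apply Proposition~\ref{prop:gap} to $p(\b)$. In the second case apply it to $p(\b)^*$ on the dual torus, and use Lemma~\ref{lem:comparison}(iii). By \eqref{eq:scales}, \eqref{eq:Kh} and the choice of $w$,
\[
\log\tau_L(\b)\le Cw+C\,\frac{L^2}{w^2}\,\sqrt\eta\,w\log(3/\eta)\le CL\,\eta^{1/4}\sqrt{\log(3/\eta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The error probabilities in Theorem~\ref{theorem:general} are summable in $L$. By the Borel--Cantelli lemma, its bound almost surely holds for all large $L$.

For (i), take $\sB=[0,\oo]$. Then $\eta\to0$ by Proposition~\ref{prop:AW}.

For (ii), take $\sB=\{\b\}$. By \eqref{eq:rate}, $\eta\le C(\log L)^{-7/10}$ for large $L$. Therefore
\[
\log\tau_L(\b)\le CL(\log L)^{-7/40}\sqrt{\log\log L}=o\big(L/(\log L)^{1/6}\big).
\]
Lemma~\ref{lem:SW} transfers both bounds to the Swendsen--Wang dynamics.
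\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
The first statement is item (iii) of Section~\ref{sec:pure}. If $J_e$ is not constant, the second follows from Theorem~\ref{theorem:main}.

Suppose that $J_e$ is constant. The free and wired measures on $\ZZ^2$ coincide when $\b J_e\ne\log(1+\sqrt q)$ \cite[Theorem 6.17]{Grimmett}. They also coincide at that point when $q\le4$ \cite{DST}. In these cases $\De_R(\b)\to0$, and we conclude by Theorem~\ref{theorem:general} and Lemma~\ref{lem:SW}.
\end{proof}

\end{document}
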